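\documentclass[twocolumn,aps,secnumarabic,nofootinbib,floatfix]{revtex4}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title{Exponentially many pleasant posets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A graded poset is pleasant if its order ideals are $q$-enumerated by a
product formula of MacMahon's type. Stanley listed the known connected
examples and asked whether there are other nice classes, and whether
pleasant posets can be classified. We classify the connected pleasant
posets with at most two elements per rank, finding infinitely many new
ones, and we show that with three elements per rank there are exponentially
many. We also give new classes with unbounded width and with no least
element.
\end{abstract}

\maketitle

In his treatment of plane partitions as order ideals, Richard Stanley
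\cite[Exercise 3.172]{Stanley:ec1} singled out the graded posets $P$ for
which
\begin{equation}
\sum_{I \in J(P)} q^{|I|} = \prod_{x \in P} \frac{1-q^{r(x)+1}}{1-q^{r(x)}},
\label{pleasant}
\end{equation}
and he called them \emph{pleasant}. Here $J(P)$ is the lattice of order
ideals and $r$ is the rank, counted from 1. His connected examples are of
two kinds. The first is the product of a minuscule poset and a chain.
Proctor \cite{Proctor:bruhat} treated these uniformly by representation
theory; they include MacMahon's box \cite{MacMahon:book} and the
Bender--Knuth formula \cite{Andrews:bk,Gordon:bk,Macdonald:book}. The second
is $J(\mathbf{3}\times\mathbf{n})$, whose ideals are totally symmetric plane
partitions. In this case \eqref{pleasant} was conjectured by Andrews and
Robbins and proved by Koutschan, Kauers, and Zeilberger \cite{KKZ:tspp}.
Hopkins \cite{Hopkins:survey} surveys related product formulas.

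Stanley's exercise ends with an open problem in two parts: Are there other
nice classes of connected pleasant posets, and can all pleasant posets be
classified?

We answer the first question in the affirmative. The second question is
informal, and we take it to ask for a list like Stanley's, with finitely
many families that each depend on a few integers. We give such a list for
connected posets with at most two elements per rank, and we prove that none
exists once three are allowed. The proofs are elementary.
Table~\ref{families} compares the old and new classes.

\begin{table}
\begin{center}
\begin{tabular}{|l|c|l|} \hline
Class & Largest rank size & Treated in \\ \hline
Minuscule $\times$ chain & unbounded & \cite{Proctor:bruhat} \\
$J(\mathbf{3}\times\mathbf{n})$ & unbounded & \cite{KKZ:tspp} \\
Complete list & 2 & Section \ref{two} \\
Exponential family & 3 & Section \ref{three} \\
Twisted rectangles & unbounded & Section \ref{twisted} \\
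Trees & 3 & Section \ref{trees} \\ \hline
\end{tabular}
\end{center}
\caption{\label{families} Classes of connected pleasant posets}
\end{table}

\section{Conventions}

All posets are finite. A poset is \emph{graded} if its maximal chains all
have the same number of elements. We write this number as $h-1$, so that the
ranks are $1,\ldots,h-1$. Rank sizes are listed from the bottom up, with
exponents denoting repetition. The chain with $n$ elements is $\mathbf{n}$.

We write $F_P(q)$ for the left side of \eqref{pleasant}, and
$$[n] = 1+q+\cdots+q^{n-1}.$$
The right side of \eqref{pleasant} telescopes: A set with one element in
each of the ranks $e,\ldots,f-1$ contributes the factor $[f]/[e]$.

Replacing $q$ by $1/q$ divides each factor $[r+1]/[r]$ by $q$. Thus, if $P$
is pleasant and has $n$ elements, then $F_P$ is a palindromic polynomial of
degree $n$.

\section{Posets with two elements per rank \label{two}}

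Say that an integer $e$ is \emph{$k$-admissible} if
$$e \equiv 0 \text{ or } 2 \pmod{2j} \qquad \text{for } j=1,\ldots,k.$$
Every integer is 0-admissible, and for each $k$ there are infinitely many
$k$-admissible integers.

\begin{theorem} \label{th:two}
A connected pleasant poset with at most two elements per rank is either a
chain or has rank sizes $1^{e-1}\,2^m\,1^{e-1}$, where $e \ge 2$ and one of
the following holds:
\begin{enumerate}
\item[(i)] $m = ke+1$ with $k \ge 0$, and $e$ is $k$-admissible.
\item[(ii)] $m = ke$ with $k \ge 1$, $e$ is $(k-1)$-admissible, and
$e \equiv 0$, $1$, or $2 \pmod k$.
\end{enumerate}
Conversely, each such pair $(e,m)$ belongs to exactly one pleasant poset up
to isomorphism, except that there are exactly two in case (ii) when $k=2$,
or when $k \ge 3$ and $e \equiv 1 \pmod k$.
\end{theorem}

Apart from chains, Stanley's list accounts for the double-tailed diamonds
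($m=1$), the rectangles with two rows ($e=2$), the poset
$J(\mathbf2\times\mathbf3)$ ($e=m=3$), and the minuscule poset of $E_6$
($e=4$, $m=5$). The other posets in the theorem are not on his list.

We first determine the rank sizes.

\begin{lemma} \label{l:shape}
A pleasant poset $P$ with at most two elements per rank which is not a chain
has rank sizes $1^{e-1}\,2^m\,1^{e-1}$ for some $e,m \ge 1$.
\end{lemma}
\begin{proof}
Let the maximal runs of ranks of size two be $e_j,\ldots,f_j-1$, where
$$1 \le e_1 < f_1 < e_2 < \cdots < e_l < f_l \le h.$$
Then
\begin{equation}
F_P = [h] \prod_{j=1}^l \frac{[f_j]}{[e_j]}. \label{runs}
\end{equation}

Call $s$ a \emph{waist} if the coefficients of $q^{s-1}$ and $q^s$ in $F_P$
are both 1. This happens exactly when all linear extensions of $P$ have the
same element $x$ in position $s$, preceded by the same set. Equivalently,
some $x$ with $s-1$ elements below it is comparable to everything. In a
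graded poset, an element is comparable to everything if and only if it is
alone in its rank. So the maximal runs of non-waists in $\{1,\ldots,|P|\}$
have lengths $2(f_j-e_j)$. The first is preceded by $e_1-1$ waists, and the
last is followed by $h-f_l$ waists.

Since $F_P$ is palindromic, this pattern reads the same backwards. Therefore
$$e_1-1 = h-f_l, \qquad f_1-e_1 = f_l-e_l,$$
which gives $e_l+f_1 = h+1$.

Suppose that $l>1$. Then $e_l > f_1$, so $2e_l > h$. The numbers
$h,f_1,\ldots,f_l$ are all less than $2e_l$ and different from $e_l$, so
none is a multiple of $e_l$. Hence \eqref{runs} has a pole at a primitive
$e_l$th root of unity, which is impossible. Thus $l=1$, and the two tails
have the same length.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:two}]
Consider any graded poset $P$ with rank sizes $1^{e-1}\,2^m\,1^{e-1}$. The
covers between two consecutive ranks of size two form a graph with no
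isolated vertex, and such a graph contains a perfect matching. The middle of
$P$ therefore consists of two chains $x_1 < \cdots < x_m$ and
$y_1 < \cdots < y_m$ with extra covers
$$x_a < y_{a+1} \ \ (a \in A), \qquad y_b < x_{b+1} \ \ (b \in B).$$
Any two subsets $A$ and $B$ of $\{1,\ldots,m-1\}$ give a graded poset in
this way.

The first $i$ of the $x$'s and the first $j$ of the $y$'s form an ideal of
the middle part unless $i<a<j$ for some $a \in A$, or $j<b<i$ for some
$b \in B$. For $0 \le t \le 2m$, let $\alpha(t)$ be the distance from $t$ to
the set $2A \cup \{0,2m\}$, and define $\beta(t)$ from $B$ in the same way.
When $i+j=t$, the condition becomes
$$-\beta(t) \le j-i \le \alpha(t).$$
All three quantities have the parity of $t$. Hence the number of ideals of
$P$ of size $e-1+t$ is
\begin{equation}
1 + \frac{\alpha(t)+\beta(t)}2. \label{count}
\end{equation}
There is one ideal of each remaining size. The functions that can occur as
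$\alpha$ or $\beta$ are exactly the non-negative functions which vanish at
both ends, move by steps of $\pm1$, and \emph{vanish at every local
minimum}.

The right side of \eqref{pleasant} is
\begin{equation}
\frac{(1-q^{m+e})(1-q^{m+2e-1})}{(1-q)(1-q^e)}. \label{target}
\end{equation}
If $e=1$ and $P$ is pleasant, then there are $(m+1)^2$ ideals. This forces
$A$ and $B$ to be empty, so $P$ is disconnected. From now on $e \ge 2$, and
$P$ is connected because it has a least element.

The expression \eqref{target} is a polynomial if and only if $m \equiv 0$ or
$1 \pmod e$. It is then palindromic of degree $2(m+e-1)$, and the
coefficient of $q^s$ is $1+\lfloor s/e \rfloor$ for $s \le m+e-1$. By
\eqref{count}, $P$ is pleasant if and only if $m \equiv 0$ or $1 \pmod e$
and
\begin{equation}
\alpha(t)+\beta(t) = 2\left\lceil \frac{\min(t,2m-t)}{e} \right\rceil
\label{sum}
\end{equation}
for all $t$. We will solve \eqref{sum} up to exchanging $\alpha$ and
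$\beta$.

On a stretch where $\alpha+\beta$ has the constant value $2j$, the two
functions move in opposite directions. Any change of direction is a local
minimum for one of them, so they bounce back and forth between $0$ and $2j$.
Record the unordered pair of values $\{u,2j-u\}$ as $\pm u$ modulo $2j$. If
the stretch begins with the pair $\{1,2j-1\}$, then after $\tau$ steps the
pair is
\begin{equation}
\pm(1+\epsilon\tau) \pmod{2j}, \label{bounce}
\end{equation}
where $\epsilon = \pm1$ is the first step of the function that starts at 1.
When $j=1$, the two values of $\epsilon$ differ by exchanging $\alpha$ and
$\beta$.

In the range $0 \le t \le m$, equation \eqref{sum} says that both functions
rise from $t=je$ to $t=je+1$ whenever $0 \le je<m$, and that their sum is
constant on all other steps. At $t=1$ the pair is $\{1,1\}$.

Suppose that the pair at $t=(j-1)e+1$ is $\{1,2j-1\}$ and that $je<m$. The
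next $e-1 \ge 1$ steps have constant sum, and they are followed by a rise.
One of the functions thus has a local minimum at $t=je$ and must vanish
there. By \eqref{bounce}, this happens if and only if
$$1+\epsilon(e-1) \equiv 0 \pmod{2j}.$$
The condition is $e \equiv 0$ when $\epsilon=1$ and $e \equiv 2$ when
$\epsilon=-1$. For $j \ge 2$, at most one sign works. If the condition
holds, then the pair at $t=je+1$ is $\{1,2j+1\}$.

By induction, when $ke<m$ there is a solution on $0 \le t \le ke+1$ if and
only if $e$ is $k$-admissible. It is unique up to exchange, and it ends with
the pair $\{1,2k+1\}$. The same analysis applies backwards from $t=2m$.

If $m=ke+1$, then the two partial solutions meet at $t=m$, where both
functions have a local maximum. For $k \ge 1$ the two values at $t=m$ are
different, so the halves fit together in exactly one way. For $k=0$ there is
nothing to choose. This is case (i).

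If $m=ke$, then the partial solutions on $t \le m-e+1$ and on $t \ge m+e-1$
exist if and only if $e$ is $(k-1)$-admissible. They must be joined by
$2e-2$ steps with constant sum $2k$, beginning and ending with
$\{1,2k-1\}$. By \eqref{bounce}, we need
$$1+\epsilon(2e-2) \equiv \pm1 \pmod{2k}.$$
For $\epsilon=1$ this says that $e \equiv 0$ or $1 \pmod k$, and for
$\epsilon=-1$ it says that $e \equiv 1$ or $2 \pmod k$. If $k=1$, the two
signs give the same solution up to exchange. If $k \ge 2$, each sign that
works gives one solution, and different signs give different solutions. Both
signs work exactly when $k=2$ or $e \equiv 1 \pmod k$. This is case (ii).

Finally, \eqref{sum} is positive for $0<t<2m$, so $A$ and $B$ are disjoint.
The perfect matchings chosen at the start are therefore unique, and the
isomorphism class of $P$ determines the unordered pair $\{A,B\}$. Hence
different solutions give non-isomorphic posets.
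\end{proof}

For example, when $e=2$ and $m=4$, one solution is the rectangle
$\mathbf2\times\mathbf5$. The other has $A=\{1\}$ and $B=\{3\}$. Both have
10 elements and 21 ideals.

A poset in case (i) or (ii) has $n=2(m+e-1)$ elements, and $e$ divides $n/2$
or $n/2+1$. By the divisor bound, there are only $n^{o(1)}$ of them with $n$
elements.

\section{Posets with three elements per rank \label{three}}

\begin{theorem} \label{th:three}
For every $d \ge 1$, there are at least $8^{d-1}$ non-isomorphic pleasant
posets with $15d+3$ elements, each with a least element, a greatest element,
and at most three elements per rank.
\end{theorem}

The idea is to make any two elements comparable if their ranks differ by
more than one. Then $F_P$ depends on each pair of consecutive ranks
separately, and it does not record how one pair is attached to the next.

\begin{proof}
Let $e=3d+1$. Our posets have rank sizes $1^{e-1}\,3^e\,1^{e-1}$, and hence
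$5e-2=15d+3$ elements. The right side of \eqref{pleasant} is
\begin{equation}
[3e-1]\left(\frac{[2e]}{[e]}\right)^2 = [3e-1]\,(1+2q^e+q^{2e}).
\label{target3}
\end{equation}
For $0 \le s \le 5e-2$, the coefficient of $q^s$ is
\begin{equation}
\begin{cases}
4 & \text{if } 2e \le s \le 3e-2, \\
3 & \text{for all other } s \text{ with } e \le s \le 4e-2, \\
1 & \text{otherwise.}
\end{cases} \label{plateau}
\end{equation}

Let $L_1,\ldots,L_e$ be the ranks of size three. The $e-1$ lowest elements
form a chain below all of $L_1$, and the $e-1$ highest form a chain above
all of $L_e$. Label the elements of each $L_j$ bijectively by $0,1,2$ in two
ways, called the lower and upper labellings. Let $\sigma_j$ be the
permutation that takes lower labels to upper labels.

For $1 \le j \le 3d$, we define the covers in the $j$th \emph{gap}, between
$L_j$ and $L_{j+1}$. The gap is \emph{inner} if $d<j\le2d$ and \emph{outer}
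otherwise. Suppose that $x \in L_j$ has upper label $u$ and that
$y \in L_{j+1}$ has lower label $v$. Then $y$ covers $x$ unless
$$\begin{array}{ll}
(u,v) \in \{(1,2),(2,1)\} & \text{in an outer gap}, \\
(u,v) \in \{(1,2),(2,1),(2,2)\} & \text{in an inner gap}.
\end{array}$$
We require that $\sigma_j(0)=0$ whenever $L_j$ borders an inner gap.
Otherwise the $\sigma_j$ are arbitrary. In each gap, an element labelled 0
is joined to all three elements on the other side, so the resulting poset
$P$ is graded.

We claim that $x<z$ whenever $x \in L_{j-1}$ and $z \in L_{j+1}$. If both
gaps that border $L_j$ are outer, then $x$ is below at least two elements of
$L_j$ and $z$ is above at least two, and these sets meet. Otherwise some
element of $L_j$ has both labels 0, and it lies between $x$ and $z$. It
follows that two incomparable elements of different ranks always lie on the
two sides of one gap.

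Call an ideal \emph{plain} if it consists of a subset of one rank together
with all lower ranks. Put
$$s_j=e-1+3j \qquad (0 \le j \le e).$$
There are three plain ideals of each size strictly between two consecutive
$s_j$, and there is one of every other size.

An ideal $I$ which is not plain omits some $x \in L_j$ and contains some
$y \in L_{j+1}$. By the claim, $I$ contains all ranks below $L_j$ and meets
no rank above $L_{j+1}$. So $j$ is unique, and $I$ is determined by the
non-empty sets
$$X = L_j \setminus I, \qquad Y = L_{j+1} \cap I.$$
The only condition on $X$ and $Y$ is that no element of $Y$ covers an
element of $X$, and the size of $I$ is $s_j-|X|+|Y|$.

In an outer gap, there are two choices of $(X,Y)$, both consisting of
singletons. In an inner gap, there are three such choices, as well as the
two with label sets $(\{1,2\},\{2\})$ and $(\{2\},\{1,2\})$. Thus the $j$th
gap contributes
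$$2q^{s_j} \qquad \text{or} \qquad q^{s_j-1}+3q^{s_j}+q^{s_j+1}$$
to $F_P$, according to whether it is outer or inner.

Together with the plain ideals, an outer gap gives three ideals of each of
the sizes $s_j-1$, $s_j$, and $s_j+1$, while an inner gap gives four. The
sizes $s_0+1=e$ and $s_e-1=4e-2$ have three plain ideals each and no others.
The inner gaps account for the sizes from $s_{d+1}-1=2e$ to
$s_{2d}+1=3e-2$. This agrees with \eqref{plateau}, so $P$ is pleasant.

It remains to count. There are $2d-2$ ranks $L_j$ between two outer gaps. At
each of them, take $\sigma_j$ to be the identity or the transposition
$(0\;1)$. Then $L_j$ has an element with three lower covers and three upper
covers if and only if $\sigma_j$ is the identity.

There are also $d-1$ ranks between two inner gaps. At each of them, take
$\sigma_j$ to be the identity or $(1\;2)$. Then $L_j$ has an element with
one lower cover and one upper cover if and only if $\sigma_j$ is the
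identity.

Take the remaining $\sigma_j$ to be the identity. Since isomorphisms
preserve rank, these $2^{3d-3}$ choices give non-isomorphic posets.
\end{proof}

A family with a fixed number of integer parameters, each bounded by a
polynomial in the size of the poset, has only polynomially many members of a
given size. All of the families on Stanley's list are of this kind. In
conclusion,

\begin{corollary}
No finite union of such families contains all connected pleasant posets, or
even all of those with at most three elements per rank.
\end{corollary}

\section{Twisted rectangles \label{twisted}}

\begin{theorem} \label{th:twist}
For all $a,b \ge 3$, there is a pleasant poset with a least element, a
greatest element, and the same rank sizes as $\mathbf{a}\times\mathbf{b}$,
which is not a distributive lattice.
\end{theorem}

Every poset on Stanley's list is a distributive lattice, so these are new
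examples of arbitrarily large width. The construction is an analogue for
posets of Conway's mutation of knots.

Let $z$ be an element of a graded poset $P$. Let $D$, $U$, and $C$ be the
sets of elements below $z$, above $z$, and incomparable to $z$,
respectively. Let $\phi$ be an automorphism of $C$ which preserves rank in
$P$. Define $P^\phi$ by changing only the relations between $C$ and $U$: For
$c \in C$ and $u \in U$, we set $c<u$ in $P^\phi$ if and only if
$\phi(c)<u$ in $P$.

\begin{lemma} \label{l:twist}
$P^\phi$ is a graded poset with the same ranks as $P$, and
$F_{P^\phi}=F_P$. In particular, if $P$ is pleasant, then so is $P^\phi$.
\end{lemma}
\begin{proof}
The order on $D \cup \{z\} \cup C$ is unchanged. The order on
$C \cup \{z\} \cup U$ is isomorphic to the old one, by $\phi$ extended by
the identity. Every element of $D$ is still below every element of $U$.
These facts give transitivity.

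The first of these two sets is an ideal containing all minimal elements, and
the second is a filter containing all maximal elements. Every cover lies in
one of them, because $z$ lies between $D$ and $U$. Since $\phi$ preserves
rank, $P^\phi$ is graded with the same rank function as $P$.

The ideals that omit $z$ are the ideals of $D \cup C$. Those that contain
$z$ are the unions of $D \cup \{z\}$ with an ideal of $C \cup U$. In both
cases the generating function is the same for $P^\phi$ as for $P$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:twist}]
The rectangle $P=\mathbf{a}\times\mathbf{b}$ is pleasant, since both sides
of \eqref{pleasant} are a $q$-binomial coefficient. Choose $s$ with
$2 \le s < \min(a,b)$, and let $z=(s+1,b-s)$. One connected component of $C$
is the square
$$\{(i,b-s+j) : 1 \le i,j \le s\}.$$
Let $\phi$ transpose this square by exchanging $i$ and $j$, and let it fix
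the rest of $C$. By Lemma~\ref{l:twist}, $P^\phi$ is pleasant. It still has
the least element $(1,1)$ and the greatest element $(a,b)$.

Both $z$ and $c=(s,b-s+1)$ cover $(s,b-s)$. In $P$, the only upper cover of
$\phi(c)=(1,b)$ is $(2,b)$, which lies in $C$ because $s \ge 2$. So $c$ has
no upper cover in $U$ in the poset $P^\phi$, and no element covers both $c$
and $z$. In a distributive lattice, their join would do so.
\end{proof}

\section{Trees \label{trees}}

\begin{theorem}
For every $c \ge 2$, there is a pleasant poset with $4c-1$ elements whose
Hasse diagram is a tree, and which has two minimal and two maximal elements.
\end{theorem}
\begin{proof}
Take two chains $x_1<\cdots<x_{2c-1}$ and $y_1<\cdots<y_{2c-1}$, and add an
element $z$ with $x_{c-1}<z<y_{c+1}$. The result is graded, and $z$ has rank
$c$.

An ideal that omits $z$ contains any number of $x$'s and at most $c$ of the
$y$'s. An ideal that contains $z$ contains at least $c-1$ of the $x$'s and
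any number of $y$'s. Therefore
$$F_P = (1+q^c)\,[2c]\,[c+1] = [2c]^2\,\frac{[c+1]}{[c]},$$
which is the right side of \eqref{pleasant}.
\end{proof}

\section{Products with a chain}

A minuscule poset remains pleasant when it is multiplied by any chain. A
poset with this stronger property is called Gaussian, and it is conjectured
that every connected Gaussian poset is minuscule
\cite{Proctor:bruhat,Stanley:ec1}. This paper does not decide that
conjecture.

In particular, the posets of Theorem~\ref{th:three} are not counterexamples.
For such a poset $P$, the right side of \eqref{pleasant} for
$P\times\mathbf2$ is
$$\frac{[3e-1]\,[3e]}{[2]}
\left(\frac{[2e]\,[2e+1]}{[e]\,[e+1]}\right)^2.$$
Modulo $e+1$, the indices in the numerator are $-4$, $-3$, $-2$, and $-1$.
Since $e \ge 4$, none of them is divisible by $e+1$, and the expression is
not a polynomial.

Our exponential family has bounded rank sizes, while our wide examples are
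few. We do not know whether the number of connected pleasant posets grows
faster than exponentially, or whether every finite poset is an induced
subposet of a pleasant one.

\end{document}
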